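\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Salem beta-shifts]{Points and measures missed by the beta-shift of a Salem number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a Salem number, and let $\alpha$ be the nonhyperbolic toral automorphism given by its companion matrix. Lindenstrauss and Schmidt mapped an isometric extension of the two-sided beta-shift equivariantly into the torus, and proved that every invariant probability measure is sent to a singular measure of the same entropy. They asked whether this map is onto, and whether every singular $\alpha$-invariant measure arises in this way.

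We show that both answers are negative for every Salem number. The entire image of the map has Haar measure zero. For each $h\in[0,\log\beta)$, the measures which arise are dense but meagre among the invariant measures of entropy at least $h$, and there are ergodic measures of entropy exactly $h$ which do not arise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$ be an algebraic unit, and let $\alpha$ be the automorphism of the torus $X$ defined by the companion matrix of its minimal polynomial. When $\beta$ is a Pisot number, the two-sided beta-shift $V_\beta$ is an excellent model of $(X,\alpha)$. It maps onto $X$ by a continuous, equivariant, finite-to-one map \cite{S1}, and Barge \cite{Barge} proved that this map is one-to-one almost everywhere. In particular, every $\alpha$-invariant probability measure comes from $V_\beta$.

When $\beta$ is a Salem number, $\alpha$ acts isometrically on a dense central subgroup $X^{(0)}\subset X$, and no such map exists. As a substitute, Lindenstrauss and Schmidt \cite{LS} introduced an isometric extension $\tilde\sigma$ of the beta-shift on $\tilde Y_\beta=V_\beta\times X^{(0)}$ and a continuous equivariant map $\tilde\xi\colon\tilde Y_\beta\longrightarrow X$ (cf. \eqref{eq:model}, and \cite{S2} for a survey). Let us call an $\alpha$-invariant probability measure \emph{representable} if it equals $\tilde\xi_*\tilde\mu$ for some $\tilde\sigma$-invariant probability measure $\tilde\mu$ on $\tilde Y_\beta$. The main result of \cite{LS} (Theorems 1.2 and 6.3 there) says that $\tilde\xi_*\tilde\mu$ always has the same entropy as $\tilde\mu$ and is singular with respect to the Haar measure $\lambda_X$. Theorem 7.1 of that paper provides representable measures with entropy arbitrarily close to $\log\beta$.

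Two questions were left open. Question 1 of \cite{LS}, which its authors single out as the main one, asks whether every singular invariant measure is representable. Question 2 asks whether $\tilde\xi$ is onto or, in their terminology, whether $V_\beta$ is a \emph{pseudo-cover} of $X$. We know of no earlier answer to either question for any Salem number.

Our first theorem strengthens the singularity assertion of \cite{LS} to a statement about the whole image, and answers Question 2.

\begin{theo}\label{t:null}
For every Salem number $\beta$, the $\sigma$-compact set $\tilde\xi(\tilde Y_\beta)\subset X$ has Haar measure zero. In particular it is meagre, and $V_\beta$ is not a pseudo-cover of $X$.
\end{theo}

The proof is in Section \ref{s:null}. We show that the analogue of the Rauzy fractal, a compact subset of the contracting line, is a null set. Otherwise copies of it would tile the line. Passing from one tile to the next would then give an exchange of at most three intervals, and three translations cannot generate $\ZZ[\beta]$, which has rank at least four.

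The set equation and the disjointness argument with which we start are familiar from the Pisot case \cite{Akiyama,KS}. The choice of a maximal patch goes back to Schief \cite{Schief} (see also \cite{Feng}), and counting the discontinuities of a return map is standard for interval exchanges \cite{Keane}. Our use of the monotonicity of beta-expansions was suggested by \cite{Barge}, although the argument there depends on finiteness properties of Pisot numbers which are not available here.

Theorem \ref{t:null} does not settle Question 1, since a null set can carry a great many singular measures. Write $\cM_h$ for the set of $\alpha$-invariant probability measures of entropy at least $h$. It is compact in the weak$^*$ topology.

\begin{theo}\label{t:measures}
Let $\beta$ be a Salem number, and let $0\le h<\log\beta$.
\begin{enumerate}
\item The representable measures in $\cM_h$ are dense in $\cM_h$. This remains true if $\tilde\mu$ is required to have compact support.
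\item There is a dense $G_\delta$ subset of $\cM_h$ whose elements are ergodic, have entropy $h$, are singular with respect to $\lambda_X$, and are not representable.
\end{enumerate}
\end{theo}

Part (2) answers Question 1 at every entropy that a singular measure can have. Allowing central equivalence does not change the answer (Remark \ref{r:central}). Part (1) contains \cite[Theorem 7.1]{LS}, as one sees by letting $h$ approach $\log\beta$. Thus the correspondence of \cite{LS} approximates every invariant measure, but misses a generic one. For comparison, it is known that $\alpha$ has ergodic measures of every smaller entropy \cite{QS}, and that they are generic in the spaces $\cM_h$ \cite{Sun}.

The two parts are proved in Sections \ref{s:dense} and \ref{s:generic}, independently of Theorem \ref{t:null}. The idea of correcting the central drift by short insertions into a beta-expansion is taken from \cite[Section 7]{LS}. Part (2) is a category argument. It gives no explicit measure, and it does not decide whether every periodic orbit is representable.

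Nowhere do we assume that $V_\beta$ is sofic, which is not known for general Salem numbers (cf. \cite{AH}).

\section{The Salem automorphism and the beta-shift}\label{s:prelim}

Throughout, $\beta$ is a Salem number with minimal polynomial $f$ of degree $m=2d+2\ge4$. The roots of $f$ are $\beta$, $\beta^{-1}$, and $d$ pairs $\omega_j,\bar\omega_j$ on the unit circle. We put
$$
\omega=(\omega_1,\dots,\omega_d),\qquad b=\lfloor\beta\rfloor,\qquad L=b\beta/(\beta-1).
$$
Vectors in $\CC^d$ are multiplied coordinatewise and carry the maximum norm, and $B(z,\ell)$ denotes a closed ball. The powers of $\omega$ are dense in the torus $\mathbb S^d=\{z:|z_1|=\dots=|z_d|=1\}$ (cf. \cite{Salem}). Lebesgue measure on the line is written $|\cdot|$.

Let $Tx=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$, with digits $e_k(x)=\lfloor\beta T^{k-1}x\rfloor$. A word $w=w_1\cdots w_n$ is \emph{admissible} if the \emph{cylinder}
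$$
[w]=\{x:e_k(x)=w_k\text{ for }1\le k\le n\}
$$
of order $n$ is nonempty. The cylinder is then a half-open interval with left endpoint $\sum w_k\beta^{-k}$ and length at most $\beta^{-n}$. The word and its cylinder are \emph{full} if the length equals $\beta^{-n}$. Concatenations of full words are full, the word $0$ is full, and $w0^l$ is full whenever $|[w]|\ge\beta^{-n-l}$. The beta-shift $V_\beta$ consists of the two-sided sequences all of whose blocks are admissible, and $\sigma$ denotes the shift.

\begin{prop}\label{p:beta}
\textup{(1)} There are at most $\beta^{n+1}/(\beta-1)$ admissible words of length $n$ \cite{Renyi}.

\textup{(2)} Among any $n+1$ consecutive cylinders of order $n$, at least one is full \cite{BW}.

\textup{(3)} The map $T$ has a mixing invariant probability measure equivalent to Lebesgue measure \cite{Parry,Rokhlin}.
\end{prop}

By (2), an interval of length $\beta^{-n}$ contains only $O(n)$ endpoints of cylinders of order $n$. Also by (2), every subinterval of $[0,1)$ of length at least $(n+3)\beta^{-n}$ contains a full cylinder of order $n$.

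Let $\Lambda=\ZZ[\beta]$. We write $\lambda\mapsto\lambda'$ for the involution of $\QQ(\beta)$ with $\beta'=\beta^{-1}$, which preserves $\Lambda$, and $\lambda\mapsto\hat\lambda\in\CC^d$ for the homomorphism with $\hat\beta=\omega$. Give $E=\RR\times\RR\times\CC^d$ the maximum norm, and set
$$
\iota(\lambda)=(\lambda,-\lambda',\hat\lambda),\qquad A(x,y,z)=(\beta x,\beta^{-1}y,\omega z).
$$
We take $X=E/\iota(\Lambda)$, with quotient map $\rho$, and let $\alpha$ be the automorphism induced by $A$. The central subgroup is $X^{(0)}=\rho(\{0\}\times\{0\}\times\CC^d)\cong\CC^d$. For $v\in V_\beta$ put
$$
x(v)=\sum_{k\ge1}v_k\beta^{-k}\in[0,1],\qquad y(v)=\sum_{k\ge0}v_{-k}\beta^{-k}\in[0,L].
$$
In these coordinates the model of \cite{LS} is $\tilde Y_\beta=V_\beta\times\CC^d$, with
\begin{equation}\label{eq:model}
\tilde\sigma(v,z)=(\sigma v,\ \omega z-v_1\hat1),\qquad \tilde\xi(v,z)=\rho(x(v),y(v),z).
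\end{equation}

Indeed, \cite[Section 4]{LS} identifies $\tilde\sigma$ with the shift on those real sequences $(w_n)$ of at most linear growth for which $v_n=\sum_kf_kw_{n+k}$ defines a point of $V_\beta$. The map $\tilde\xi$ is reduction modulo $1$. The vectors $W_n=(w_{n+1},\dots,w_{n+m})$ satisfy $W_n=M_fW_{n-1}+v_n\mathbf e_m$, where $M_f$ is the companion matrix. The linear map sending $M_f^j\mathbf e_m$ to $-\iota(\beta^j)$ carries $\ZZ^m$ onto $\iota(\Lambda)$ and turns this recursion into $p_n=Ap_{n-1}-v_n\iota(1)$. The growth condition forces the first two coordinates of $p_0$ to be $x(v)$ and $y(v)$, and leaves the third free.

\begin{rema}\label{r:central}
Two invariant measures are \emph{centrally equivalent} if they have a joining under which the two coordinates differ by an element of $X^{(0)}$. If $\mu$ is centrally equivalent to $\tilde\xi_*\tilde\mu$, then $\mu$ is itself representable. To see this, lift the joining to a joining of $\tilde\mu$ and $\mu$. Almost every pair $((v,z),P)$ satisfies $P=\tilde\xi(v,z+\zeta)$ for a unique $\zeta\in\CC^d$. The distribution of $(v,z+\zeta)$ is $\tilde\sigma$-invariant and projects to $\mu$.
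\end{rema}

Let $\dist$ be the quotient metric on $X$, truncated at $1$. The weak$^*$ topology on probability measures is given by the metric $\sD(\mu,\nu)=\sup|\int\phi\,d\mu-\int\phi\,d\nu|$, where $\phi$ ranges over the $1$-Lipschitz functions $X\longrightarrow[0,1]$. We write $\cE_n(P)=\frac1n\sum_{j<n}\delta_{\alpha^jP}$. A point $P$ \emph{$\delta$-shadows $Q$ up to time $n$} if $\dist(\alpha^jP,\alpha^jQ)\le\delta$ for $0\le j\le n$. Besides the variational principle we use the following known results.

\begin{prop}\label{p:known}
\textup{(1)} \textup{(Weak specification \cite{Lind}.)} For every $\delta>0$ there is an integer $n_\delta\ge1$ with the following property. For every $n$ and every sequence $Q_0,Q_1,\dots$ in $X$ there is a point $P$ such that $\alpha^{i(n+n_\delta)}P$ $\delta$-shadows $Q_i$ up to time $n$ for every $i\ge0$.

\textup{(2)} The entropy function $\mu\mapsto h_\mu(\alpha)$ is upper semicontinuous \cite{Bowen}. For $0\le h<\log\beta$, the ergodic measures of entropy $h$ are residual in $\cM_h$ \cite[Theorem 1.3]{Sun}.

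\textup{(3)} \textup{(Katok's entropy formula \cite{Katok} and the ergodic theorem.)} If $\mu$ is ergodic and $h'<h_\mu(\alpha)$, there is an $\varepsilon_0>0$ with the following property. For every $\eta>0$ and all large $N$ there is an $(N,\varepsilon_0)$-separated set of at least $e^{h'N}$ points $Q$ with $\sD(\cE_N(Q),\mu)<\eta$.
\end{prop}

A measure in $\cM_h$ can be moved into some $\cM_{h_1}$ with $h<h_1<\log\beta$ by mixing in a little of $\lambda_X$. By (2), therefore,
\begin{equation}\label{eq:dense}
\text{the ergodic measures of entropy $>h$ are dense in $\cM_h$.}
\end{equation}

\section{The beta-shift is not a pseudo-cover}\label{s:null}

A \emph{history} of $x\in[0,1)$ is a sequence $(u_{-k})_{k\ge0}$ of nonnegative integers for which the numbers
$$
x_0=x,\qquad x_{-k-1}=(x_{-k}+u_{-k})/\beta
$$
all lie in $[0,1)$. Let $R_x$ be the set of sums $\sum_{k\ge0}u_{-k}\beta^{-k}$ over all histories of $x$. It is compact, $0\in R_x\subset[0,L]$, and $R_{\tilde x}\subset R_x$ whenever $x\le\tilde x$.

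The past of every $v\in V_\beta$ is a history of $0$. Hence $\tilde\xi(\tilde Y_\beta)\subset\rho([0,1]\times R_0\times\CC^d)$, and Theorem \ref{t:null} is a consequence of the following result.

\begin{theo}\label{t:R}
For every Salem number $\beta$ we have $|R_0|=0$.
\end{theo}

Sorting histories by the value $s=x_{-n}$ gives
\begin{equation}\label{eq:set}
R_x=\bigcup_{s\in T^{-n}x}\beta^{-n}\bigl((s-\beta^{-n}x)'+R_s\bigr),
\end{equation}
because $s-\beta^{-n}x=\sum_{k=1}^ne_k(s)\beta^{-k}$. We call the sets in this union the \emph{pieces of order $n$} of $R_x$.

Put $r_0=1$, $t_n=\lfloor\beta r_{n-1}\rfloor$ and $r_n=\beta r_{n-1}-t_n$. For $n\ge1$ and $x<r_n$, the word $t_1\cdots t_n$ corresponds to the piece
$$
S_n(x)=\beta^{-n}-r_n'+\beta^{-n}R_s,\qquad s=1-\beta^{-n}(r_n-x).
$$

\begin{lemm}\label{l:loss}
Let $0\le x<\tilde x<1$. Then $R_x\smallsetminus R_{\tilde x}$ is covered by the pieces $S_n(x)$ with $x<r_n\le\tilde x$. For each such $n$, the set $R_{\tilde x}$ is covered by the other pieces of order $n$ of $R_x$.
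\end{lemm}

\begin{proof}
Let $u$ be a history of $x$ but not of $\tilde x$, and let $n$ be minimal with $\tilde x_{-n}\ge1$. Then $x_{-n}<1\le\tilde x_{-n}$. Apply the maps $s\mapsto\beta s-u_{-j}$, for $j=n-1,\dots,0$, successively to the point $1$. The images lie in $(x_{-j},\tilde x_{-j}]\subset(0,1)$, so they are $r_1,\dots,r_n$. Hence $u$ ends in $t_1\cdots t_n$ and $x<r_n\le\tilde x$. Conversely, if $r_n\le\tilde x$, then no history of $\tilde x$ ends in this word.
\end{proof}

\emph{For the rest of this section we assume that $|R_0|>0$, and derive a contradiction.}

By Lemma \ref{l:loss}, $|R_0\smallsetminus R_\varepsilon|\le L\sum_{0<r_n\le\varepsilon}\beta^{-n}$, which tends to $0$ with $\varepsilon$. Fix $\varepsilon>0$ with $|R_\varepsilon|>0$. Whenever $\beta^{-j}\le\varepsilon$ we have $R_x\supset\beta^{-j}R_{\beta^{-j}x}\supset\beta^{-j}R_\varepsilon$. Thus there is a constant $c>0$ with
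\begin{equation}\label{eq:germ}
|R_x\cap[0,\delta]|\ge c\delta\qquad\text{for all }x\in[0,1)\text{ and }0<\delta\le L.
\end{equation}

Write $s\sim x$ if $T^ns=T^nx$ for some $n\ge0$. This implies that $s-x\in\Lambda$. We set
$$
\Gamma_x=\{(s-x)':s\sim x\},\qquad \tau_x(p)=p+R_{x+p'}\quad(p\in\Gamma_x),
$$
and call $\tau_x(p)$ the \emph{tile} at position $p$. Its least point is $p$.

\begin{lemm}\label{l:tiling}
There is a set $\Omega\subset[0,1)\smallsetminus\QQ(\beta)$ of full measure, saturated under $\sim$, such that the following hold for $x\in\Omega$.
\begin{enumerate}
\item Distinct pieces of $R_x$ of the same order meet in a null set, and so do distinct tiles $\tau_x(p)$.
\item The number of points of $\Gamma_x$ in a bounded interval is bounded independently of $x$.
\item The tiles $\tau_x(p)$, $p\in\Gamma_x$, cover $\RR$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\bar T(x,y)=(Tx,e_1(x)+y/\beta)$ and
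$$
\mathcal R=\{(x,y):y\in R_x\}=\bigcap_{n\ge0}\bar T^n([0,1)\times[0,L]).
$$
By \eqref{eq:set}, $\bar T$ maps this Borel set onto itself. On each strip $\{e_1(x)=a\}$ it is injective and preserves area. The images of the parts of $\mathcal R$ in different strips therefore meet in null sets, and $\bar T$ preserves Lebesgue measure on $\mathcal R$.

By Fubini's theorem, the pieces of order $1$ of $R_x$ are essentially disjoint for almost every $x$. Images and preimages of null sets under $T$ are null. So for almost every $x$ the same holds for the pieces of every order of every set $R_{T^nx}$. Up to a common similarity, any two tiles $\tau_x(p)$ are pieces of order $n$ of $R_{T^nx}$ for large $n$. This proves (1), and (2) follows from \eqref{eq:germ}.

Let $C_x$ be the union of the tiles $\tau_x(p)$. By \eqref{eq:set},
$$
C_x=\bigcup_{n\ge0}\Bigl(\beta^nR_{T^nx}-\sum_{k=1}^ne_k(x)\beta^k\Bigr),
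$$
and the union is increasing. Hence $C_{Tx}=e_1(x)+\beta^{-1}C_x$. Let $\varphi_\delta(x,y)$ be the proportion of $[y-\delta,y+\delta]$ not covered by $C_x$. Then $\varphi_\delta=\varphi_{\delta/\beta}\circ\bar T$, so that $\int_{\mathcal R}\varphi_\delta=\int_{\mathcal R}\varphi_{\beta^{-n}\delta}$ for every $n$. The right-hand side tends to $0$ by the Lebesgue density theorem, since $R_x\subset C_x$. Thus $C_x$ has null complement for almost every $x$. As $C_x$ is closed by (2), this proves (3). Finally, the saturation of the exceptional set is again null.
\end{proof}

Choose $x_*\in\Omega$ for which $\Gamma_{x_*}\cap[-L,L]$ has maximal cardinality. If $s\sim x_*$, then $s+u\sim x_*+u$ for all small $u>0$, because cylinders are open on the right. By maximality there is an open interval $I\subset[0,1)$ such that
\begin{equation}\label{eq:patch}
\Gamma_x\cap[-L,L]\text{ is the same for all }x\in\Omega\cap I.
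\end{equation}
The next lemma identifies the first place where two of these tilings differ.

\begin{lemm}\label{l:first}
Let $x<\tilde x$ belong to $\Omega\cap I$, and suppose that $q$ is the least point of $[-L,\infty)$ lying in exactly one of $\Gamma_x$ and $\Gamma_{\tilde x}$. Then $q\in\Gamma_{\tilde x}$, and $x+q'<0<\tilde x+q'$.
\end{lemm}

\begin{proof}
By \eqref{eq:patch}, $q>L$. Let $\mathcal P$ be the finite set $\Gamma_x\cap[-L,q)=\Gamma_{\tilde x}\cap[-L,q)$, and put
$$
U=\bigcup_{p\in\mathcal P}\tau_x(p),\qquad\tilde U=\bigcup_{p\in\mathcal P}\tau_{\tilde x}(p).
$$
Then $[0,q)\subset\tilde U\subset U$. Take $\delta>0$ so small that neither $\Gamma_x$ nor $\Gamma_{\tilde x}$ meets $(q,q+\delta]$.

If $q\notin\Gamma_{\tilde x}$, then $[q,q+\delta]\subset\tilde U\subset U$. By \eqref{eq:germ}, $\tau_x(q)$ would meet $U$ in positive measure, which is impossible. Hence $q\in\Gamma_{\tilde x}\smallsetminus\Gamma_x$. Now $[q,q+\delta]\subset U$, while $\tau_{\tilde x}(q)$ is essentially disjoint from $\tilde U$. Therefore
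\begin{equation}\label{eq:missing}
|(U\smallsetminus\tilde U)\cap[q,q+\delta]|\ge c\delta\qquad\text{for all small }\delta.
\end{equation}

By Lemma \ref{l:loss}, $U\smallsetminus\tilde U$ is covered by the compact sets $S_{p,n}=p+S_n(x+p')$, where
\begin{equation}\label{eq:pairs}
p\in\mathcal P,\qquad x+p'<r_n\le\tilde x+p'.
\end{equation}
We claim that none of them contains $q$. By Lemmas \ref{l:loss} and \ref{l:tiling}, $S_{p,n}$ is essentially disjoint from $\tilde U$. By \eqref{eq:germ}, it has positive measure in every right neighbourhood of its least point $a=p-r_n'+\beta^{-n}$. Hence $a\notin[0,q)$. If $a<0$, then $S_{p,n}$ lies to the left of $L<q$. If $a=q$, then $\tilde x+q'=\tilde x+p'-r_n+\beta^n>1$, contrary to $q\in\Gamma_{\tilde x}$. The only remaining case is $a>q$, and the claim follows.

Suppose that $\lambda=p-r_n'-q$ is nonzero for every pair in \eqref{eq:pairs}. The conjugate $\lambda'=p'-r_n-q'$ is bounded. Since $r_n'=\beta^{-n}-\sum_{k=1}^nt_k\beta^{k-n}$, the $2d$ remaining conjugates of $\lambda$ are $O(n)$. The norm of $\lambda$ is a nonzero integer, so $|\lambda|\ge2c_1n^{-2d}$ for some constant $c_1>0$. (This is the usual Liouville estimate; cf. \cite{Garsia}.)

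For large $n$, the distance from $q$ to $S_{p,n}$ is therefore at least $c_1n^{-2d}$. By the claim, this holds for all pairs in \eqref{eq:pairs} after decreasing $c_1$. The left-hand side of \eqref{eq:missing} is then at most
$$
L\cdot\#\mathcal P\sum_{n\ge(c_1/\delta)^{1/2d}}\beta^{-n}=o(\delta),
$$
a contradiction. Consequently $q=p-r_n'$ for some pair in \eqref{eq:pairs}, and $x+q'<0\le\tilde x+q'$. The last inequality is strict because $\tilde x\notin\QQ(\beta)$.
\end{proof}

\begin{lemm}\label{l:between}
Let $x<x_1<\tilde x$ belong to $\Omega\cap I$. If $\Gamma_x$ and $\Gamma_{\tilde x}$ agree on $[-L,q)$, then $\Gamma_{x_1}$ agrees with them there.
\end{lemm}

\begin{proof}
Consider the first point of disagreement. Lemma \ref{l:first} for the pair $(x,x_1)$ shows that it belongs to $\Gamma_{x_1}$. The same lemma for $(x_1,\tilde x)$ shows that it does not.
\end{proof}

Let $J\subset I$ be an open interval with endpoints in $\QQ(\beta)$. For $x\in\Omega\cap J$ define the first return
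$$
\pi_J(x)=\min\{p\in\Gamma_x:p>0,\ x+p'\in J\},
$$
with $\min\varnothing=\infty$.

\begin{defi}
Let $\theta\in\QQ(\beta)$. A point $s\in J\cap(\theta+\Lambda)$ is \emph{$\theta$-critical} for $J$ if its \emph{height} $q=(\theta-s)'$ is positive and, for almost every sufficiently small $u>0$,
$$
s+u\sim\theta+u\qquad\text{and}\qquad\pi_J(s+u)\ge q.
$$
\end{defi}

Note that $s+u\sim\theta+u$ is another way of saying that $q\in\Gamma_{s+u}$.

\begin{lemm}\label{l:critical}
\textup{(1)} For each $\theta$ there is at most one $\theta$-critical point for $J$.

\textup{(2)} If $x<\tilde x$ belong to $\Omega\cap J$ and $\pi_J(x)\ne\pi_J(\tilde x)$, then $(x,\tilde x)$ contains a $\theta$-critical point for some $\theta\in\{0,\inf J,\sup J\}$.
\end{lemm}

\begin{proof}
Suppose that $s_1$ and $s_2$ are $\theta$-critical with heights $q_1<q_2$. For almost every small $u>0$ we have $s_1+u\sim s_2+u$, and hence
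$$
\pi_J(s_2+u)\le(s_1-s_2)'=q_2-q_1<q_2.
$$
This contradiction proves (1).

For (2), let $p=\min(\pi_J(x),\pi_J(\tilde x))$. If $\Gamma_x$ and $\Gamma_{\tilde x}$ differ on $[-L,p]$, let $q$ be the first point of disagreement and put $\theta=0$. Otherwise exactly one of $x+p'$ and $\tilde x+p'$ lies in $J$. We then put $q=p$ and let $\theta$ be the endpoint of $J$ between these two points. In either case, using Lemma \ref{l:first} in the first,
$$
0<q\le p,\qquad q\in\Gamma_{\tilde x},\qquad x<s:=\theta-q'<\tilde x,
$$
and $\Gamma_x$ agrees with $\Gamma_{\tilde x}$ on $[-L,q)$.

Let $x_1\in\Omega\cap(s,\tilde x)$. By Lemma \ref{l:between}, $\Gamma_{x_1}$ agrees with both sets on $[-L,q)$. If $q\notin\Gamma_{x_1}$, then Lemma \ref{l:first} for $(x_1,\tilde x)$ gives $x_1+q'<0$, whereas $x_1+q'>\theta\ge0$. Thus $q\in\Gamma_{x_1}$.

For $p_1\in\Gamma_{x_1}\cap(0,q)$, neither $x+p_1'$ nor $\tilde x+p_1'$ lies in $J$. The distance between these points is less than $|J|$, so $x_1+p_1'\notin J$ as well. Hence $\pi_J(x_1)\ge q$, and $s$ is $\theta$-critical.
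\end{proof}

\begin{proof}[Proof of Theorem \ref{t:R}]
We first find an interval on which the first return takes at most three values. Start with any $J$ as above. If there is no $0$-critical point for $J$, then $J$ will do, by Lemma \ref{l:critical}. Otherwise let $s_0$ be that point, with height $q_0$, and put $J_1=(s_0,\sup J)$.

Suppose that $s$ is $0$-critical for $J_1$, with height $q$. Then $s+u\sim u\sim s_0+u$ for almost every small $u>0$, and $q\ne q_0$ since $s\neq s_0$. If $q<q_0$, then
$$
\pi_J(s_0+u)\le(s-s_0)'=q_0-q<q_0,
$$
which is impossible. Therefore $0<(s_0-s)'=q-q_0<q$, and $s$ is also $s_0$-critical for $J_1$. So every critical point in Lemma \ref{l:critical} (2) for $J_1$ is critical for an endpoint of $J_1$, and there are at most two of them. In this case we replace $J$ by $J_1$.

Now $\pi_J$ takes at most three values. Let $\Lambda_0\subset\Lambda$ be the group generated by the finite ones. If $x\sim\tilde x$ belong to $\Omega\cap J$, then $(\tilde x-x)'\in\Lambda_0$. Indeed, the set $\{p\in\Gamma_x:x+p'\in J\}$ is locally finite and contains $0$ and $(\tilde x-x)'$, and its consecutive differences are values of $\pi_J$.

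Choose a full cylinder $[w]\subset J$, of order $n$ and with left endpoint $a$. For $k>n$ and small $u>0$, the points $a+u$ and $a+\beta^{-k}+u$ lie in $[w]$, and $T^k$ sends both to $\beta^ku$. Hence $\beta^k\in\Lambda_0$ for all $k>n$. These powers generate a group of rank $m\ge4$, but $\Lambda_0$ has rank at most $3$. This contradiction proves Theorem \ref{t:R}, and with it Theorem \ref{t:null}.
\end{proof}

\section{Approximation by representable measures}\label{s:dense}

The map
$$
\Phi(p)=Ap-\lfloor\beta x\rfloor\,\iota(1),\qquad p=(x,y,z),
$$
sends the strip $[0,1)\times[-1,L+1]\times\CC^d$ into itself, and $\rho\circ\Phi=\alpha\circ\rho$. We write $(x_j,y_j,z_j)=\Phi^j(x,y,z)$. If $x\in[w]$ for a word $w$ of length $n$, then
\begin{equation}\label{eq:drift}
z_n=\omega^n(z-\cc(w)),\qquad\text{where}\quad\cc(w)=\sum_{k=1}^nw_k\omega^{-k}.
\end{equation}

Both parts of Theorem \ref{t:measures} rest on the following proposition. It allows an orbit in the strip to imitate a given measure while avoiding a given bounded region.

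\begin{prop}\label{p:words}
Let $\mu$ be an ergodic $\alpha$-invariant probability measure, and let $0\le h'<h_\mu(\alpha)$ and $\varepsilon,r>0$. If $n$ is sufficiently large, then for every $z\in\CC^d$ there is a set $\cW_n(z)$ of at least $e^{h'n}$ full words of length $n$ such that, for all $w\in\cW_n(z)$, $x\in[w]$ and $y\in[-1,L+1]$,
\begin{enumerate}
\item $\sD(\cE_n(\rho(x,y,z)),\mu)\le\varepsilon$;
\item $|z_j|\le r$ for at most $\varepsilon n$ indices $j\in[0,n)$;
\item $|z_n|\le1$ if $|z|\le1$.
\end{enumerate}
\end{prop}

We begin with a lemma for steering the central coordinate.

\begin{lemm}\label{l:steer}
For every $\eta\in(0,1)$ there is a constant $C$ such that, for all $\zeta\in\CC^d$ and $n\ge C(1+|\zeta|)$, some full word $w$ of length $n$ satisfies $|\cc(w)-\zeta|<\eta$.
\end{lemm}

\begin{proof}
Choose $l$ so that $10^l$ is full. Multiplication by $\omega^{-1}$ is minimal on $\mathbb S^d$. We can therefore place digits $1$ one after another, with bounded gaps of at least $l$ zeros, so that each new term $\omega^{-k}$ lies within $\eta/2$ of any prescribed point of $\mathbb S^d$.

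As long as the remainder $\zeta-\cc(w)$ has norm greater than $2$, prescribe the point whose coordinates have the same arguments as the remainder. This reduces the norm by at least $1/2$. A remainder of norm at most $2$ is a sum of two points of $\mathbb S^d$, so two more digits bring the error below $\eta$. We have used at most $2|\zeta|+3$ digits $1$, and we complete the word with zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:words}]
Fix $h''\in(h',h_\mu(\alpha))$ and $\eta\in(0,1/11)$ with
$$
11\eta<\varepsilon,\qquad h''(1-4\eta)>h'(1+3\eta),
$$
and take $C$ from Lemma \ref{l:steer}. Since $X^{(0)}$ is dense and $X$ is compact, there is an $\ell$ with
\begin{equation}\label{eq:cover}
\rho\bigl((0,1)\times(0,L)\times B(0,\ell)\bigr)=X.
\end{equation}

Let $N$ be large, and put $g=\lceil\eta N\rceil$ and $N_1=N+2g\le(1+3\eta)N$. Call an admissible word $w$ of length $N$ \emph{tame} if $w0^g$ is full and $C(2+2\ell+|\cc(w)|)\le g$. Let $\mathcal B_N$ be the closure of the union of the cylinders of the other words.

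Then $|\mathcal B_N|\to0$ as $N\to\infty$. Indeed, the cylinders shorter than $\beta^{-N-g}$ have total length $O(\beta^{-g})$ by Proposition \ref{p:beta} (1). Moreover $\frac1N\sum_{k=1}^Ne_k(x)\omega^{-k}\to0$ in measure, by Proposition \ref{p:beta} (3) and the mean ergodic theorem. For large $N$ the compact set
$$
H=\rho(\mathcal B_N\times[0,L]\times B(0,\ell))
$$
therefore satisfies $\lambda_X(H)<\eta$. By Proposition \ref{p:known} (3), we may also choose an $(N,\varepsilon_0)$-separated set $\mathcal Q$ of at least $e^{h''N}$ points with $\sD(\cE_N(Q),\mu)<\eta$. Here $\varepsilon_0$ does not depend on $N$. We fix $N$ so large that these statements and the estimates at the end of the proof hold.

The action of $\CC^d$ on $X$ by central translations is uniquely ergodic, and $H$ is closed. Hence for large $\ell_1$ and every $Q\in X$, the proportion of $\zeta\in B(0,\ell_1)$ with $Q-\rho(0,0,\zeta)\in H$ is less than $\eta$. Put $r_*=r+\ell+1+bN_1$, and take $\ell_1$ large enough that also $(r_*/\ell_1)^{2d}<1/2$. Set
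$$
n_0=\lceil C(\ell_1+\ell+3)\rceil,\qquad K=\lfloor(n-2n_0)/N_1\rfloor,\qquad n_j=n_0+jN_1.
$$

Now let $z$ be given. Call a pair $(j,Q)$, with $0\le j<K$ and $Q\in\mathcal Q$, \emph{bad} for $\zeta$ if $Q-\rho(0,0,\omega^{n_j}\zeta)\in H$. If $\zeta$ is uniformly distributed in $B(z,\ell_1)$, each pair is bad with probability less than $\eta$. By Markov's inequality we can fix $\zeta\in B(z,\ell_1)$ such that $|\zeta|>r_*$ and the proportion of bad pairs is less than $2\eta$. For at least $(1-4\eta)K$ indices $j$, which we call \emph{good}, at most half of the pairs $(j,Q)$ are bad.

Fix a good $j$. If $(j,Q)$ is not bad, then \eqref{eq:cover} provides a lift of $Q$ in
$$
[w]\times(0,L)\times B(\omega^{n_j}\zeta,\ell)
$$
for some tame word $w$. A fixed proportion of these lifts have their central coordinates within $\eta$ of a single point $\zeta_j\in B(\omega^{n_j}\zeta,\ell)$. Since $\mathcal Q$ is separated and $|[w]|\le\beta^{-N}$, each word is used by a bounded number of lifts. We obtain a set $\mathcal V_j$ of at least $\kappa e^{h''N}$ tame words, where $\kappa>0$ does not depend on $N$. To each $w\in\mathcal V_j$ belongs a lift $q_{j,w}$ of a point of $\mathcal Q$, with first coordinate in $[w]$ and central coordinate within $\eta$ of $\zeta_j$. For the other indices $j\le K$ put $\zeta_j=\omega^{n_j}\zeta$ and $\mathcal V_j=\{0^N\}$.

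The set $\cW_n(z)$ consists of one word
$$
u\;w^{(0)}0^gu^{(0)}\;w^{(1)}0^gu^{(1)}\cdots w^{(K-1)}0^gu^{(K-1)}\;\bar u
$$
for each choice of $w^{(j)}\in\mathcal V_j$. Here $u$ is a full word of length $n_0$ and the $u^{(j)}$ are full words of length $g$. They are chosen successively so that
\begin{equation}\label{eq:track}
|z_{n_j}-\zeta_j|<\eta\qquad(0\le j\le K).
\end{equation}
This is possible by Lemma \ref{l:steer} and \eqref{eq:drift}. The correction required of $u$ has norm at most $\ell_1+\ell$, and the one required of $u^{(j)}$ has norm at most $\eta+2\ell+|\cc(w^{(j)})|$.

The last word $\bar u$ has length $n-n_K\in[n_0,n_0+N_1)$. If $|z|\le1$, then $|z_{n_K}|\le\ell_1+2$, and we choose $\bar u$ full with $|z_n|<\eta$. Otherwise it consists of zeros. The whole word is full, and (3) holds.

For $n_0\le i\le n_K$ we have $|z_i|\ge|\zeta|-\ell-\eta-bN_1>r$. This gives (2) for large $n$.

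To prove (1), let $j$ be good and $0\le i<N$. The orbits of $\Phi^{n_j}(x,y,z)$ and $q_{j,w^{(j)}}$ use the same digits for $N$ steps. By \eqref{eq:track}, their distance after $i$ steps is at most
$$
\max\bigl(\beta^{i-N},\,(L+2)\beta^{-i},\,2\eta\bigr).
$$
For large $N$ the average of these distances is less than $3\eta$, so the empirical measure of this stretch lies within $4\eta$ of $\mu$. For large $n$ such stretches occupy a proportion at least $1-7\eta$ of the time. Hence $\sD(\cE_n(\rho(x,y,z)),\mu)\le11\eta$.

Finally, the number of words is at least $(\kappa e^{h''N})^{(1-4\eta)K}$. By the choice of $\eta$, this exceeds $e^{h'n}$ if first $N$ and then $n$ is large. None of the thresholds depends on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measures} \textup{(1)}]
By \eqref{eq:dense} it suffices to approximate an ergodic measure $\mu$ with $h_\mu(\alpha)>h$. Choose $h'\in(h,h_\mu(\alpha))$ and $\varepsilon>0$, and take $n$ from Proposition \ref{p:words} with $r=1$. Let $Z\subset\tilde Y_\beta$ be the set of points such that, for every $i\ge0$, the image $(v,z)$ of the point under $\tilde\sigma^{in}$ satisfies
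$$
|z|\le1,\qquad\sD(\cE_n(\tilde\xi(v,z)),\mu)\le\varepsilon.
$$
This set is compact, and $\tilde\sigma^nZ\subset Z$.

Start with $z=0$ and with zeros in all coordinates $\le0$, and repeatedly append a word from $\cW_n(z_{in})$. Every sequence of choices produces a point of $Z$, since condition (1) of the proposition extends by continuity to the closure of $[w]$. Hence $\tilde\sigma^n|_Z$ has topological entropy at least $h'n$, and it has an invariant probability measure $\nu$ of entropy greater than $hn$.

The measure $\tilde\mu=\frac1n\sum_{j<n}\tilde\sigma^j_*\nu$ is invariant, compactly supported, and has entropy greater than $h$. Its image $\tilde\xi_*\tilde\mu=\int\cE_n\circ\tilde\xi\,d\nu$ lies within $\varepsilon$ of $\mu$, and belongs to $\cM_h$ by \cite[Theorem 1.2]{LS}.
\end{proof}

\section{Generic measures are not representable}\label{s:generic}

A \emph{path} of length $n$ over $P\in X$ is a sequence $p_0,\dots,p_{n-1}$ in $[0,1]\times[0,L]\times\CC^d$ such that $\rho(p_0)=P$ and
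$$
p_{j+1}=Ap_j-a_j\iota(1)\qquad\text{with }a_j\in\{0,\dots,b\}.
$$
Fix $r>0$. A \emph{visit} is an index $j$ at which the central coordinate of $p_j$ has norm at most $r$. Let $F_n(P)$ be the largest number of visits of a path of length $n$ over $P$, with $F_n(P)=0$ if there is no such path.

The paths with at least one visit form a compact set, so $F_n$ is upper semicontinuous. Clearly $F_{n+l}\le F_n+F_l\circ\alpha^n$. For an invariant probability measure $\mu$ we define
$$
\Psi_r(\mu)=\inf_{n\ge1}\frac1n\int F_n\,d\mu.
$$
This is an upper semicontinuous function of $\mu$. By \eqref{eq:model}, each $\tilde\sigma$-orbit gives a path over its image in $X$. Hence, for every $\tilde\sigma$-invariant probability measure $\tilde\mu$,
\begin{equation}\label{eq:obstruction}
\Psi_r(\tilde\xi_*\tilde\mu)\ge\tilde\mu(\{(v,z):|z|\le r\}).
\end{equation}

\begin{prop}\label{p:inf}
Let $0\le h<\log\beta$ and $r>0$. The infimum of $\Psi_r$ over any nonempty open subset $O$ of $\cM_h$ is $0$.
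\end{prop}

The proof divides time into $k+1$ rounds. Up to merging, only $k$ paths can make many visits in the first round. Each later round uses Proposition \ref{p:words} to keep one of them away. Every path then has a round with few visits, and this lowers $\Psi_r$ below its supposed infimum.

\begin{proof}
Suppose that the infimum is $\gamma>0$. Let $k_0$ bound the number of lifts of any point of $X$ in $[0,1]\times[-1,L+1]\times B(0,r+1)$. Put $k=\lceil2k_0/\gamma\rceil$, and choose $\gamma'>\gamma$ with
\begin{equation}\label{eq:gamma}
k\gamma'+\gamma/2<(k+1)\gamma.
\end{equation}
By semicontinuity and \eqref{eq:dense}, there is an ergodic $\mu\in O$ with $\Psi_r(\mu)<\gamma'$ and $h_\mu(\alpha)>h$. Fix $h'\in(h,h_\mu(\alpha))$.

There are an integer $l$ and a Lipschitz function $\phi\ge F_l/l$ with $\int\phi\,d\mu<\gamma'$. Subadditivity gives $F_n\le2l+\sum_{j<n}\phi\circ\alpha^j$. We can therefore choose $\varepsilon\in(0,\gamma/2)$ so that, for all large $n$,
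\begin{equation}\label{eq:round}
\sD(\cE_n(P),\mu)\le2\varepsilon\quad\Longrightarrow\quad F_n(P)\le\gamma'n,
\end{equation}
and so that $O$ contains every measure in $\cM_h$ within $3\varepsilon$ of $\mu$.

We use the sets $\cW_n(z)$ of Proposition \ref{p:words} for $\mu$, $h'$, $\varepsilon$ and the radius $r+1$. For large $n$ put
$$
g=\lceil\sqrt n\rceil,\qquad n_i=i(n+g)\quad(0\le i\le k),\qquad M=n_k+n.
$$
\emph{Round $i$} is the time interval $[n_i,n_i+n)$.

\smallskip
\emph{Construction of orbit segments.} The lifts of $\rho(x,0,0)$ are the points $p_\lambda(x)=(x+\lambda,-\lambda',\hat\lambda)$, $\lambda\in\Lambda$. The set
$$
\Lambda_n=\{\lambda\in\Lambda:|\lambda|\le1,\ -\lambda'\in[-1,L+1],\ |\hat\lambda|\le r+1+bn\}
$$
has $O(n^{2d})$ elements. Choose a word $w^{(0)}\in\cW_n(0)$. Remove from $[w^{(0)}]$ all $x$ for which some $x+\lambda$, $\lambda\in\Lambda_n$, is an endpoint of a cylinder of order $n$. This removes $O(n^{2d+1})$ points. What remains contains an open interval $J_0$ with
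$$
|J_0|\ge c_0n^{-2d-1}\beta^{-n},
$$
where $c_0>0$ does not depend on $n$. For each $\lambda\in\Lambda_n$, the interval $J_0+\lambda$ either misses $[0,1]$ or lies in the interior of a cylinder of order $n$.

Consider the $\lambda$ of the second kind. Call $\lambda$ \emph{heavy} if the central coordinate of $\Phi^jp_\lambda(x)$ has norm at most $r+1$ for more than $\gamma n/2$ indices $j\in[0,n)$. Call two heavy elements \emph{equivalent} if the corresponding points $\Phi^np_\lambda(x)$ coincide. Neither notion depends on $x\in J_0$.

At each time $j<n$, inequivalent elements give distinct lifts of the same point of $X$. Hence there are at most $k_0n/(\gamma n/2)\le k$ classes. Let $\lambda_1,\dots,\lambda_k$ include a representative of each class, with $0$ filling any remaining places.

We now choose open intervals $J_0\supset J_1\supset\dots\supset J_k$. Suppose that $J_{i-1}$ has been chosen, with length at least $c_0n^{-2d-1}\beta^{-n_{i-1}-n}$. For large $n$ this exceeds $(n_i+3)\beta^{-n_i}$, so $J_{i-1}+\lambda_i$ contains a full cylinder $[u]$ of order $n_i$. For $x+\lambda_i\in[u]$, the central coordinate $z$ of $\Phi^{n_i}p_{\lambda_i}(x)$ is constant. Choose $w^{(i)}\in\cW_n(z)$, and let $J_i$ be the interior of $[uw^{(i)}]-\lambda_i$. Its length is $\beta^{-n_i-n}$.

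The different choices of $w^{(0)},\dots,w^{(k)}$ give at least $e^{(k+1)h'n}$ disjoint intervals $J_k$ of length $\beta^{-M}$.

Fix $\delta_0\in(0,1/2)$ such that every nonzero vector in $\iota(\Lambda)$ has norm greater than $(1+\beta)\delta_0$. By induction on $j$, for $p\in E$,
\begin{equation}\label{eq:lift}
\begin{gathered}
\text{if $\|p\|\le\delta_0$ and $\rho(p)$ $\delta_0$-shadows $0$ up to time $M$,}\\
\text{then $\|A^jp\|\le\delta_0$ for $0\le j\le M$.}
\end{gathered}
\end{equation}
Select an interval of length $\delta_0$ containing a fixed proportion of the midpoints $x$ of the intervals $J_k$. Let $\mathcal S$ be the set of the corresponding points $\rho(x,0,0)$. Then
\begin{equation}\label{eq:count}
\log\#\mathcal S\ge(k+1)h'n-O(1).
\end{equation}
By \eqref{eq:lift}, no point of $\mathcal S$ $\delta_0$-shadows another up to time $M$. Put $\delta=\min(\varepsilon,\delta_0/3)$.

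\smallskip
\emph{Counting visits.} Suppose that $P$ $\delta$-shadows a point of $\mathcal S$ up to time $M$. By Proposition \ref{p:words} (1),
\begin{equation}\label{eq:emp}
\sD(\cE_n(\alpha^{n_i}P),\mu)\le2\varepsilon\qquad(0\le i\le k).
\end{equation}
We claim that
\begin{equation}\label{eq:visits}
F_M(P)\le(k\gamma'+\gamma/2)n+kg.
\end{equation}
By \eqref{eq:round} and \eqref{eq:emp}, a path over $P$ has at most $\gamma'n$ visits in each round. It therefore suffices to find, for each path $(p_j)$, a round with at most $\gamma n/2$ visits.

Assume that round $0$ has more. By \eqref{eq:lift}, $P=\rho(x,y,z)$ with $x$ in the corresponding interval $J_k$ and $|y|,|z|\le\delta_0$. Hence $p_0=p_\lambda(x)+(0,y,z)$ for some $\lambda\in\Lambda$. Since there is a visit in round $0$, we have $\lambda\in\Lambda_n$. Since $x+\lambda\in[0,1]$, this point lies in the interior of a cylinder of order $n$.

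If the first coordinate of a path starts in the interior of a cylinder, then the digits $a_j$ are forced to be those of the cylinder. This is because $\beta$ times the current first coordinate is not an integer at any of these steps. Thus
$$
p_j=\Phi^jp_\lambda(x)+A^j(0,y,z)\qquad(0\le j\le n).
$$
It follows that $\lambda$ is heavy, and so it is equivalent to some $\lambda_i$. The point $x+\lambda_i$ lies in the interior of the cylinder $[uw^{(i)}]$ used to define $J_i$. The digits are therefore forced until the end of round $i$, and
$$
p_j=\Phi^jp_{\lambda_i}(x)+A^j(0,y,z)\qquad(n\le j<n_i+n).
$$
By Proposition \ref{p:words} (2), the path has at most $\varepsilon n<\gamma n/2$ visits in round $i$. This proves \eqref{eq:visits}.

\smallskip
\emph{The new measure.} Put $M'=M+n_\delta$, so that $M'=(k+1)n+o(n)$. Let $Z$ be the set of $P\in X$ such that every $\alpha^{iM'}P$, $i\ge0$, $\delta$-shadows a point of $\mathcal S$ up to time $M$. It is compact, and $\alpha^{M'}Z\subset Z$.

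By Proposition \ref{p:known} (1), every sequence of points of $\mathcal S$ is realized in $Z$. Different sequences give separated orbits, since $3\delta\le\delta_0$. Hence $\alpha^{M'}|_Z$ has topological entropy at least $\log\#\mathcal S$. Choose an invariant probability measure $\nu$ for this map with entropy at least $\log\#\mathcal S-1$, and put
$$
\mu'=\frac1{M'}\sum_{j<M'}\alpha^j_*\nu.
$$
As $n\to\infty$, \eqref{eq:count} gives $h_{\mu'}(\alpha)\ge h'-o(1)$, and \eqref{eq:emp} gives $\sD(\mu',\mu)\le2\varepsilon+o(1)$. So $\mu'\in O$ for large $n$.

On the other hand, for $P\in Z$, $0\le j<M'$ and $i\ge1$, subadditivity gives
$$
F_{iM'}(\alpha^jP)\le2M'+i\bigl(\sup\nolimits_ZF_M+n_\delta\bigr).
$$
We integrate and let $i\to\infty$. By \eqref{eq:visits} and \eqref{eq:gamma},
$$
\Psi_r(\mu')\le\frac{k\gamma'+\gamma/2}{k+1}+o(1)<\gamma
$$
for large $n$. This contradicts the definition of $\gamma$.
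\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measures} \textup{(2)}]
For positive integers $r$ and $l$, the set $\{\mu\in\cM_h:\Psi_r(\mu)<1/l\}$ is open in $\cM_h$, and it is dense by Proposition \ref{p:inf}. The intersection of these sets with the residual set in Proposition \ref{p:known} (2) contains a dense $G_\delta$ subset of the compact space $\cM_h$.

Each $\mu$ in this subset is ergodic and has entropy $h<\log\beta$, so it is singular with respect to $\lambda_X$. It also satisfies $\Psi_r(\mu)=0$ for every positive integer $r$. If $\mu$ were equal to $\tilde\xi_*\tilde\mu$, then \eqref{eq:obstruction} would force $\tilde\mu(\tilde Y_\beta)=0$. Hence $\mu$ is not representable.
\end{proof}

\end{document}
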